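\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\XX}{\mathcal X}
\newcommand{\FF}{\mathcal F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\rdes}{\mathrm{rdes}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

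\title{Powers of the diagonal coinvariant ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I_n$ be the ideal of $\CC[x_1,\ldots,x_n,y_1,\ldots,y_n]$ generated by the diagonal invariants of the symmetric group without constant term. Haiman proved that it has codimension $(n+1)^{n-1}$. We determine the quotient by every power $I_n^k$: its dimension is $(n+k)^{n-1}\binom{n+k}{n+1}$ and its bigraded Frobenius series is $h_{k-1}^\perp\nabla e_{n+k-1}$. We deduce an identity of Carlitz type for labelled binary trees, and a refinement of the Garsia--Gessel series whose partial sums are the $q,t$-Narayana polynomials. We also prove that the tangent cone of the diagonal invariant algebra is a Gorenstein domain with the Narayana numbers as $h$-vector. In particular the multiplicity of $\Sym^n(\CC^2)$ at the origin is the $n$-th Catalan number.
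\end{abstract}

\maketitle

\section{Introduction}

The major index and the symmetric polynomials in several sets of variables both go back to MacMahon \cite{MM}, and the two subjects are closely related. By the work of Garsia and Gessel \cite{GG}, the Hilbert series of the algebra $A_n$ of diagonal invariants of $S_n$ in two sets of variables is governed by the joint distribution of $\maj(\sigma)$ and $\maj(\sigma^{-1})$. Adin and Roichman \cite{AR} carried this over to wreath products. Biagioli and Caselli \cite{BC} treated all the projective reflection groups $G(r,p,s,n)$, and obtained for them Carlitz identities and a generating function for the Hilbert series. These results count the diagonal invariants, but they say little about the way the invariants multiply.

The multiplicative structure is difficult already for the symmetric group. Let $\mm_n$ be the homogeneous maximal ideal of $A_n$, and let $I_n$ be the ideal that it generates in the polynomial ring $R_n$. A celebrated theorem of Haiman \cite{H02} states that $R_n/I_n$ has dimension $(n+1)^{n-1}$ and Frobenius series $\nabla e_n$. It has been followed by a combinatorial formula for this series \cite{HHLRU,CM} and by lower bounds for other reflection groups \cite{Go,Gr}, and Haiman himself treated the products of $I_n$ with the powers of the ideal of alternants. With one set of variables the invariants form a polynomial ring, so the first power of the ideal determines all the others. With two sets this is no longer so. We know of no earlier formula, valid for all $n$, for the quotients $R_n/I_n^k$ with $k\geq 2$, for the Hilbert--Samuel function of $A_n$, or for its multiplicity.

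In this paper we solve these problems. Our main result (Theorem \ref{main}) says that the higher powers are controlled by the diagonal coinvariants of larger symmetric groups: as bigraded $S_n$-modules,
$$
R_n/I_n^{m+1}\cong (R_{n+m}/I_{n+m})^{S_m}.
$$
It follows that
$$
\dim R_n/I_n^k=(n+k)^{n-1}\binom{n+k}{n+1}\qquad\textrm{for all }n,k\geq1.
$$

The proof has two steps. We first show that membership in $I_n^k$ can be tested by placing the $n$ points $(x_i,y_i)$ on a smooth curve through the origin (Theorem \ref{curves}). This relies on Haiman's vanishing theorem and on his description \cite{H98,H02} of the punctual Hilbert scheme as a complete intersection in the universal family. The new observation is that, if one works with $n+1$ points and fixes one of them at the origin, the ideal of that complete intersection is generated by $I_n$. This gives access to all its powers. We then join the two sides of the isomorphism by a one-parameter family of ideals, which on a curve is controlled by Jack polynomials.

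Summing over $k$ we find an analogue of Carlitz's identity in which permutations are replaced by labelled binary trees, counted by the descents introduced by Gessel (see \cite{GGT}). We also obtain a closed formula which refines the Garsia--Gessel series by the $\mm_n$-adic order. The Hilbert series of $A_n/\mm_n^{m+1}$ turns out to be the $q,t$-Narayana polynomial of \cite{ADDHL}, and in particular it is symmetric in $m$ and $n$.

The last section concerns the singularity of $\Spec\,A_n=\Sym^n(\CC^2)$ at the origin. We prove that its tangent cone is reduced, irreducible and Gorenstein, and we parametrize it. Its $h$-vector consists of the Narayana numbers, so the multiplicity is a Catalan number.

\section{Notation and preliminaries}\label{notation}

In this section we fix the notation and state the known results on which the proofs depend.

We let $[n]_q\eqdef 1+q+\cdots+q^{n-1}$, and we write $[n]_q!$ and $\qbin{n}{k}$ for the corresponding factorials and binomial coefficients. The group $S_n$ acts diagonally on $R_n\eqdef\CC[x_1,\ldots,x_n,y_1,\ldots,y_n]$, which is bigraded by the degrees in the $x$'s and in the $y$'s. We let $A_n\eqdef R_n^{S_n}$, we denote by $\mm_n$ its homogeneous maximal ideal, and we set $I_n\eqdef\mm_nR_n$. Averaging over $S_n$ gives $(I_n^k)^{S_n}=\mm_n^k$. Let $\nn$ be the ideal $(x,y)$ of $\CC[x,y]$. The \emph{power sums}
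$$
p(f)\eqdef\sum_{i=1}^n f(x_i,y_i),\qquad f\in\nn,
$$
generate the algebra $A_n$, and hence the ideals $\mm_n$ and $I_n$. A bar denotes the corresponding object in one set of variables. Thus $\bar R_n=\CC[x_1,\ldots,x_n]$, $\bar A_n$ is the ring of symmetric polynomials, and $\bar I_n$ is the classical coinvariant ideal.
\smallskip

We follow \cite{Mac,H02} for symmetric functions in an alphabet $Z$, and we use square brackets for plethystic substitution. If $V$ is a bigraded $S_n$-module, $\Hilb(V)$ and $\FF(V)$ are its Hilbert series and its Frobenius series in the variables $q,t$. The operator $h_m^\perp$ is adjoint to multiplication by $h_m$. For an $S_{n+m}$-module $V$, the $S_n$-module $V^{S_m}$ has Frobenius series $h_m^\perp\FF(V)$.

To a cell $c=(i,j)$ of a partition $\mu$, with coordinates starting from $(0,0)$, we attach the monomial $\chi_c\eqdef t^iq^j$, the arm $a(c)$ and the leg $l(c)$. We let
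$$
B_\mu\eqdef\sum_{c\in\mu}\chi_c,\qquad w_\mu\eqdef\prod_{c\in\mu}(1-t^{1+l(c)}q^{-a(c)})(1-t^{-l(c)}q^{1+a(c)}).
$$
The operator $\nabla$ multiplies the modified Macdonald polynomial $\tilde H_\mu$ by $\prod_{c\in\mu}\chi_c$. By \cite{GH} we have
\begin{equation}\label{spec}
q^{\binom N2}\,\nabla e_N\big|_{t=1/q}=\frac{e_N\big[Z\,[N+1]_q\big]}{[N+1]_q}.
\end{equation}

Let $H_N$ be the Hilbert scheme of subschemes $\xi\subset\CC^2$ of length $N$. It is smooth of dimension $2N$, with trivial canonical bundle. The subschemes supported at the origin form an irreducible projective variety of dimension $N-1$ \cite{Br}. The \emph{tautological bundle} $B$ has fiber $\CC[\xi]$ at $\xi$, so every $f\in\CC[x,y]$ defines a section of $B$. The \emph{isospectral Hilbert scheme} $\XX_N$ is the reduced subscheme of $H_N\times(\CC^2)^N$ consisting of the $\xi$ together with an ordering of their points, repeated according to multiplicity. It is finite over $H_N$. We use the same symbol for a bundle and for its pullbacks, and we call a sheaf \emph{acyclic} if its higher cohomology vanishes.

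\begin{thm}[Haiman \cite{H01,H02}]\label{haiman}
For all $N\geq1$ the following hold.
\begin{enumerate}
\item[$(a)$] The variety $\XX_N$ is irreducible and Cohen--Macaulay, of dimension $2N$.
\item[$(b)$] For $l\geq0$ the bundle $B^{\otimes l}$ is acyclic on $\XX_N$. The natural map $R_N\otimes\CC[x,y]^{\otimes l}\to H^0(\XX_N,B^{\otimes l})$ is surjective, and it is bijective for $l=0$.
\item[$(c)$] For every Schur functor $\mathbb S_\nu$ we have $\FF\big(H^0(\XX_N,\mathbb S_\nu B)\big)=\sum_{\mu\vdash N}s_\nu[B_\mu]\tilde H_\mu/w_\mu$.
\item[$(d)$] $\FF(R_N/I_N)=\nabla e_N$.
\end{enumerate}
\end{thm}

In \cite{H02} parts $(b)$ and $(c)$ are stated on $H_N$, in terms of the Procesi bundle, which is the direct image of $\OO_{\XX_N}$.

Two standard facts will be used repeatedly. First, if a sheaf has a finite left resolution by acyclic sheaves, then it is acyclic and the augmented complex of global sections is exact. Second, let $\EE$ be a bundle of rank $n$ on a Cohen--Macaulay scheme $M$, and let $\tau:\EE\to\OO_M$ be a map whose image $\II$ defines a subscheme $Y$ of pure codimension $n$. Then $Y$ is Cohen--Macaulay, the Koszul complex $\bigwedge^\bullet\EE$ resolves $\OO_Y$, and $\tau$ induces isomorphisms $\Sym^j\EE|_Y\cong\II^j/\II^{j+1}$. In this case we say that $\tau$ is \emph{regular}.

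\section{Restriction to smooth curves}\label{seccurves}

In this section we reduce the membership problem for $I_n^k$ to one set of variables. Let $\phi_1,\ldots,\phi_d$ be indeterminates and let $\phi(x)\eqdef\phi_1x+\cdots+\phi_dx^d$. Placing the points on the curve $y=\phi(x)$ defines a homomorphism
$$
\gamma:R_n\longrightarrow\bar R_n[\phi]\eqdef\bar R_n[\phi_1,\ldots,\phi_d],\qquad x_i\mapsto x_i,\quad y_i\mapsto\phi(x_i).
$$

\begin{thm}\label{curves}
Let $d\geq n$, $k\geq 1$ and $g\in R_n$. Then $g\in I_n^k$ if and only if $\gamma(g)\in\bar I_n^{\,k}[\phi]$.
\end{thm}

The case $k=1$ is implicit in \cite{H02}. To reach the other powers we add a point.

Label the points of $\XX_{n+1}$ by $0,1,\ldots,n$, and let $M\subset\XX_{n+1}$ be the subscheme $x_0=y_0=0$. Translations of the plane give an isomorphism $\XX_{n+1}\cong M\times\CC^2$. Hence $M$ is a reduced and irreducible Cohen--Macaulay scheme of dimension $2n$, and $x_0,y_0$ is a regular sequence.

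At every point of $M$ the subscheme $\xi$ contains the origin. As $M$ is reduced, evaluation at the origin is a well-defined map $B\to\OO_M$. If $\EE$ denotes its kernel, then $B=\OO_M\cdot1\oplus\EE$. The bundle $\EE$ has rank $n$ and is generated by the sections $f\in\nn$. Let
$$
\tau:\EE\longrightarrow\OO_M
$$
send an element of $\CC[\xi]$ to the trace of multiplication by it. For $f\in\nn$ we have $\tau(f)=\sum_{i=0}^nf(x_i,y_i)=p(f)$. So the image of $\tau$ is
$$
\II\eqdef I_n\cdot\OO_M.
$$
Let $Y\subset M$ be the subscheme defined by $\II$. Its points are those for which $\xi$ is supported at the origin, and the finite map $Y\to H_{n+1}$ is injective. Therefore $Y$ is irreducible of dimension $n$, and $\tau$ is regular.

\begin{lem}\label{onM}
For $l\geq0$ the bundle $\EE^{\otimes l}$ is acyclic on $M$, and the natural map $R_n\otimes\nn^{\otimes l}\to H^0(M,\EE^{\otimes l})$ is surjective. Moreover $H^0(M,\OO_M)=R_n$.
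\end{lem}

\begin{proof}
Tensor the Koszul resolution of $\OO_M$ associated with $x_0,y_0$ by $B^{\otimes l}$. By Theorem \ref{haiman}$(b)$ this is an acyclic resolution. So $B^{\otimes l}$ is acyclic on $M$, and its space of sections is $H^0(\XX_{n+1},B^{\otimes l})/(x_0,y_0)$. This space is a quotient of $R_n\otimes\CC[x,y]^{\otimes l}$, and it equals $R_n$ for $l=0$. The result follows because the decompositions $B=\OO_M\oplus\EE$ and $\CC[x,y]=\CC\oplus\nn$ are compatible.
\end{proof}

\begin{prop}\label{graded}
For every $j\geq0$ the bundle $\Sym^j\EE$ is acyclic on $Y$, and the natural map
$$
I_n^j/I_n^{j+1}\longrightarrow H^0(Y,\II^j/\II^{j+1})=H^0(Y,\Sym^j\EE)
$$
is an isomorphism.
\end{prop}

\begin{proof}
The sheaf $\Sym^j\EE|_Y$ is resolved by the bundles $\Sym^j\EE\otimes\bigwedge^i\EE$. These are direct summands of tensor powers of $\EE$, so they are acyclic by Lemma \ref{onM}. Hence $\Sym^j\EE|_Y$ is acyclic, and its sections are spanned over $R_n$ by the products $f_1\cdots f_j$ with $f_1,\ldots,f_j\in\nn$. In $\II^j/\II^{j+1}$ such a product is the class of $p(f_1)\cdots p(f_j)$. So $I_n^j$ maps onto $H^0(Y,\II^j/\II^{j+1})$.

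Now let $F^j\eqdef H^0(M,\II^j)$. This is a bigraded ideal of $R_n$ containing $I_n^j$, and $F^{j+1}$ is the kernel of the map $F^j\to H^0(Y,\II^j/\II^{j+1})$. The surjectivity just proved gives $F^j=I_n^j+F^{j+1}$, and therefore
$$
F^j=I_n^j+F^{j+e}\qquad\textrm{for all }e\geq0.
$$
Since $M$ is integral and $Y$ is not empty, Krull's intersection theorem gives $\bigcap_eF^e=0$. Each bihomogeneous component of $R_n$ has finite dimension, so it meets $F^e$ trivially for large $e$. We conclude that $F^j=I_n^j$ for all $j$, which proves the injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
For $f\in\nn$ the polynomial $f(x,\phi(x))$ is divisible by $x$. So $\gamma(p(f))$ is a $\CC[\phi]$-linear combination of the power sums $x_1^a+\cdots+x_n^a$ with $a\geq1$. This proves that $\gamma(I_n^k)\subseteq\bar I_n^{\,k}[\phi]$.

For the converse we may set $\phi_i=0$ for $i>n$, and so assume that $d=n$. Consider the open subset of $H_{n+1}$ on which $1,x,\ldots,x^n$ is a basis of $\CC[\xi]$. There $\xi$ is defined by a unique pair of equations $u(x)=0$ and $y=\phi_0+\phi(x)$, with $u$ monic of degree $n+1$. Ordering the points of $\xi$ amounts to ordering the roots of $u$. So the preimage of this open set in $\XX_{n+1}$ is the affine space with coordinates $x_0,\ldots,x_n,\phi_0,\ldots,\phi_n$. Its intersection with $M$ is given by $x_0=\phi_0=0$, and is therefore
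$$
U\eqdef\Spec\,\bar R_n[\phi].
$$
Restriction of functions from $M$ to $U$ is the map $\gamma$. By the first paragraph, and since $\gamma(p(x^a))=x_1^a+\cdots+x_n^a$, the ideal $\II|_U$ is $\bar I_n[\phi]$. In particular $U$ meets $Y$.

Suppose that $\gamma(g)\in\bar I_n^{\,k}[\phi]$ and that $g\in I_n^j$ for some $j<k$. The class of $g$ is a section of the bundle $\II^j/\II^{j+1}$ on $Y$, and it vanishes on $U\cap Y$. The scheme $Y$ is irreducible and Cohen--Macaulay, so its generic point is its only associated point. Hence the section is zero, and $g\in I_n^{j+1}$ by Proposition \ref{graded}. Starting from $j=0$ we arrive at $g\in I_n^k$.
\end{proof}

\section{Frobenius series}\label{secfrob}

In this section we prove the main result of the paper.

\begin{thm}\label{main}
For all $n\geq1$ and $m\geq0$ the bigraded $S_n$-modules $R_n/I_n^{m+1}$ and $(R_{n+m}/I_{n+m})^{S_m}$ are isomorphic. Equivalently,
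$$
\FF(R_n/I_n^{m+1})=h_m^\perp\nabla e_{n+m}.
$$
\end{thm}

For $m=0$ this is Haiman's formula, and the equivalence of the two statements is Theorem \ref{haiman}$(d)$. We shall exhibit both modules as members of one family of quotients of $R_n$. We study this family first in one set of variables, and then we lift the result by means of Theorem \ref{curves}. The integers $n$ and $m$ are fixed throughout.

\begin{defn}
Let $\Lambda$ be the symmetric algebra of the vector space $\nn$, and write $P(f)$ for the generator corresponding to $f\in\nn$. For $\alpha\in\CC$ and $f_0,\ldots,f_m\in\nn$ we let
$$
\Theta_\alpha(f_0,\ldots,f_m)\eqdef\sum_{\sigma}\alpha^{m+1-\cyc(\sigma)}\prod_{C}P\Big(\prod_{i\in C}f_i\Big).
$$
Here $\sigma$ runs over the permutations of $\{0,\ldots,m\}$, $C$ runs over the cycles of $\sigma$, and $\cyc(\sigma)$ is their number. We denote by $J_\alpha$ the ideal of $R_n$ generated by the images of all these elements under $P(f)\mapsto p(f)$. The algebra $\bar\Lambda$ and the ideal $\bar J_\alpha\subseteq\bar R_n$ are defined in the same way, with $x\CC[x]$ in place of $\nn$.
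\end{defn}

Only the identity permutation contributes for $\alpha=0$, so that
\begin{equation}\label{zero}
J_0=I_n^{m+1}\qquad\textrm{and}\qquad\bar J_0=\bar I_n^{\,m+1}.
\end{equation}
Moreover $\Theta_\alpha$ is multilinear, and so
\begin{equation}\label{incl}
\gamma(J_\alpha)\subseteq\bar J_\alpha[\phi]\qquad\textrm{for all }\alpha.
\end{equation}

The next lemma is a rescaled form of the classical description of the relations among power sums (see \cite{BR,Do}). We include the short proof.

\begin{lem}\label{rel}
For $\alpha\neq0$ the elements $\Theta_\alpha(f_0,\ldots,f_m)$ generate the kernel of the surjection $\Lambda\to A_m$ given by $P(f)\mapsto-\alpha\,p(f)$. The same holds for $\bar\Lambda\to\bar A_m$.
\end{lem}

\begin{proof}
The substitution $P(f)\mapsto-\alpha P(f)$ sends $\Theta_\alpha$ to $(-\alpha)^{m+1}\Theta_{-1}$, so we may assume that $\alpha=-1$. The image of $\Theta_{-1}(f_0,\ldots,f_m)$ in $A_m$ is
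$$
\sum_{i_0,\ldots,i_m=1}^m\ \prod_{j=0}^mf_j(x_{i_j},y_{i_j})\sum_\sigma\mathrm{sign}(\sigma),
$$
where $\sigma$ runs over the stabilizer of $(i_0,\ldots,i_m)$. Two of the indices always coincide, so the inner sum vanishes.

Modulo the elements $\Theta_{-1}$, a product of $m+1$ generators is a combination of shorter products. Hence the quotient of $\Lambda$ is spanned by the products $P(f_1)\cdots P(f_l)$ in which $l\leq m$ and the $f_i$'s are monomials. The image of such a product in $A_m$ is a positive multiple of the orbit sum of $f_1(x_1,y_1)\cdots f_l(x_l,y_l)$, plus orbit sums of monomials involving fewer than $l$ indices. These images are therefore linearly independent. The proof in one set of variables is identical.
\end{proof}

\begin{cor}\label{one}
The inclusion $R_n\subseteq R_{n+m}$ induces an isomorphism $R_n/J_1\cong(R_{n+m}/I_{n+m})^{S_m}$, where $S_m$ permutes the last $m$ indices. Likewise $\bar R_n/\bar J_1\cong(\bar R_{n+m}/\bar I_{n+m})^{S_m}$.
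\end{cor}

\begin{proof}
Averaging over $S_m$ shows that $(R_{n+m}/I_{n+m})^{S_m}$ is the quotient of $R_n\otimes A_m$ by the elements $p(f)\otimes1+1\otimes p(f)$. This is $R_n\otimes_\Lambda A_m$, where $P(f)$ acts as $p(f)$ on $R_n$ and as $-p(f)$ on $A_m$. By Lemma \ref{rel} it equals $R_n/J_1$. The same argument applies in one set of variables.
\end{proof}

In one set of variables the family has constant Hilbert series. The use of Jack polynomials to describe ideals of this kind goes back to Sergeev and Veselov \cite{SV}.

\begin{lem}\label{jack}
For every real $\alpha\geq0$ we have $\Hilb(\bar R_n/\bar J_\alpha)=[n]_q!\,\qbin{n+m}{m}$.
\end{lem}

\begin{proof}
The ring $\bar R_n$ is a free $\bar A_n$-module, with a basis whose degrees are counted by $[n]_q!$. The ideal $\bar J_\alpha$ is generated by symmetric polynomials. So it is enough to show that the quotient of $\bar A_n$ by these polynomials has Hilbert series $\qbin{n+m}{m}$.

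For $\alpha=0$ the quotient is $\CC[p_1,\ldots,p_n]/(p_1,\ldots,p_n)^{m+1}$, where $p_a=p(x^a)$. It has a basis consisting of the products $p_\lambda$, where $\lambda$ has at most $m$ parts, all at most $n$. The claim follows in this case.

Let $\alpha>0$. We identify $\bar\Lambda$ with the ring of symmetric functions by $P(x^a)=p_a$, and we use the following facts from \cite[Ch.~VI, \S10]{Mac}. The Jack functions $P_\lambda^{(\alpha)}$ form a basis of $\bar\Lambda$, unitriangular with respect to the monomial basis in the dominance order. The automorphism $\omega_\alpha:p_a\mapsto(-1)^{a-1}\alpha p_a$ sends $P_\lambda^{(\alpha)}$ to a nonzero multiple of $P_{\lambda'}^{(1/\alpha)}$.

By triangularity, the kernel of the restriction to $n$ variables is spanned by the $P^{(\alpha)}_\lambda$ with $\ell(\lambda)>n$. Up to a sign in each degree, the map of Lemma \ref{rel} is $\omega_\alpha$ followed by the restriction to $m$ variables. Its kernel is therefore spanned by the $P_\lambda^{(\alpha)}$ with $\lambda_1>m$. Our quotient is $\bar\Lambda$ modulo the sum of these two kernels. So it has a basis indexed by the partitions with $\ell(\lambda)\leq n$ and $\lambda_1\leq m$, as required.
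\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take $d=n+m$ in the definition of $\gamma$. We first claim that
\begin{equation}\label{ends}
\gamma^{-1}(\bar J_\alpha[\phi])=J_\alpha\qquad\textrm{for }\alpha=0\textrm{ and }\alpha=1.
\end{equation}
For $\alpha=0$ this is Theorem \ref{curves}, by \eqref{zero}. Let $\alpha=1$, and let $g\in R_n$ satisfy $\gamma(g)\in\bar J_1[\phi]$. By Corollary \ref{one} we have $\gamma(g)\in\bar I_{n+m}[\phi]$. Theorem \ref{curves}, applied to $n+m$ points with $k=1$, gives $g\in I_{n+m}$. Hence $g\in J_1$, again by Corollary \ref{one}. Together with \eqref{incl} this proves the claim.

Give $x_i$ the bidegree $(1,0)$ and $\phi_j$ the bidegree $(-j,1)$, so that $\gamma$ preserves bidegrees. Fix a bidegree. Let $V$ be an isotypic component of $R_n$ in this bidegree, and let $\bar V$ be the whole component of $\bar R_n[\phi]$ in the same bidegree. Both have finite dimension. We let
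$$
V_\alpha\eqdef V\cap J_\alpha,\qquad\bar V_\alpha\eqdef\bar V\cap\bar J_\alpha[\phi],\qquad V'_\alpha\eqdef V\cap\gamma^{-1}(\bar V_\alpha).
$$
Then $V_\alpha\subseteq V'_\alpha$ by \eqref{incl}, and
\begin{equation}\label{rank}
\dim V'_\alpha=\dim V+\dim\bar V_\alpha-\dim(\gamma(V)+\bar V_\alpha).
\end{equation}

Each of the spaces $V_\alpha$ and $\gamma(V)+\bar V_\alpha$ is spanned by finitely many vectors depending polynomially on $\alpha$. So we can choose a real $\beta>0$ at which both dimensions attain their maximum. By Lemma \ref{jack}, $\dim\bar V_\alpha$ is constant for real $\alpha\geq0$. Hence \eqref{rank} gives, for all such $\alpha$,
$$
\dim V_\alpha\leq\dim V_\beta\leq\dim V'_\beta\leq\dim V'_\alpha.
$$
For $\alpha=0$ and for $\alpha=1$ the two outer terms are equal, by \eqref{ends}. Therefore $\dim V_0=\dim V_\beta=\dim V_1$.

This holds for every bidegree and every isotypic component, so $R_n/J_0\cong R_n/J_1$ as bigraded $S_n$-modules. The result follows from \eqref{zero} and Corollary \ref{one}.
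\end{proof}

Combined with the shuffle theorem \cite{CM}, Theorem \ref{main} expresses the series of $R_n/I_n^{m+1}$ in terms of area and diagonal inversions of parking functions with $n+m$ cars, $m$ of which are identical. The specialization $t=1/q$ has a product form.

\begin{cor}\label{dim}
For all $n,k\geq1$ we have
$$
q^{\binom n2+n(k-1)}\,\Hilb(R_n/I_n^k)\big|_{t=1/q}=[n+k]_q^{\,n-1}\qbin{n+k}{n+1}.
$$
Moreover
$$
\dim R_n/I_n^k=(n+k)^{n-1}\binom{n+k}{n+1},\qquad\dim A_n/\mm_n^k=\frac1{n+k}\binom{n+k}{n}\binom{n+k}{n+1}.
$$
\end{cor}

\begin{proof}
Let $m=k-1$, $N=n+m$ and $a=[N+1]_q$. The addition formula for elementary symmetric functions gives $h_m^\perp e_N[Za]=e_m[a]\,e_n[Za]$, and $e_m[a]=q^{\binom m2}\qbin{N+1}{m}$. Since $\binom N2-\binom m2=\binom n2+nm$, Theorem \ref{main} and \eqref{spec} yield
$$
q^{\binom n2+nm}\,\FF(R_n/I_n^{k})\big|_{t=1/q}=\frac1a\qbin{n+k}{n+1}e_n[Za].
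$$
It remains to use $\langle e_n[Za],h_1^n\rangle=a^n$ and $\langle e_n[Za],h_n\rangle=e_n[a]$, and to set $q=1$ for the last two formulas.
\end{proof}

\begin{exa}
Let $n=2$, $u=x_1-x_2$ and $v=y_1-y_2$. Then $I_2=(x_1+x_2,\,y_1+y_2)+(u,v)^2$. A direct count shows that $I_2$, $I_2^2$ and $I_2^3$ have codimension $3$, $16$ and $50$. The dimensions of $R_2/I_2^2$ in total degree $0,1,2,3$ are $1,4,7,4$. These are also the dimensions for the diagonal coinvariants of $S_3$.
\end{exa}

\section{Identities of Carlitz type}\label{seccarlitz}

Let $E_n(z)$ be the Eulerian polynomial, which counts the permutations of $S_n$ by descents. Carlitz's identity and its extensions in \cite{BC} refine the formula
\begin{equation}\label{euler}
\sum_{k\geq0}(k+1)^nz^k=\frac{E_n(z)}{(1-z)^{n+1}}.
\end{equation}
In this section we show that the Hilbert--Samuel functions of $I_n$ and $\mm_n$ obey formulas of the same shape.

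Let $\mathcal T_n$ be the set of binary trees with vertices labelled bijectively by $1,\ldots,n$, in which each vertex may have a left child and a right child. A \emph{right descent} is a vertex whose right child has a smaller label than its own, and $\rdes(T)$ is the number of right descents of $T$. This statistic is due to Gessel (see \cite{GGT}). We have $|\mathcal T_n|=n!\,C_n$, where $C_n=\frac1{n+1}\binom{2n}n$ is the Catalan number.

\begin{thm}\label{carlitz}
For all $n\geq1$ we have
\begin{align}
\sum_{k\geq0}z^k\dim R_n/I_n^{k+1}&=\frac{\sum_{T\in\mathcal T_n}z^{\rdes(T)}}{(1-z)^{2n+1}},\label{trees}\\
\sum_{k\geq0}z^k\dim A_n/\mm_n^{k+1}&=\frac{\sum_{i=0}^{n-1}\frac1n\binom ni\binom n{i+1}z^i}{(1-z)^{2n+1}}.\label{nara}
\end{align}
In particular the multiplicity of $I_n$ is $n!\,C_n$, and that of $\mm_n$ is $C_n$.
\end{thm}

\begin{proof}
Let $b_n(z)$ be the numerator in \eqref{trees}, with $b_0=1$, and let $b(u)=\sum_{n\geq0}b_n(z)u^n/n!$. Multiplying \eqref{euler} by $(1-z)^{n+1}w^n/n!$ and summing over $n$ we find
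$$
E(w)\eqdef\sum_{n\geq0}E_n(z)\frac{w^n}{n!}=\frac{(1-z)e^{(1-z)w}}{1-ze^{(1-z)w}}.
$$
A tree consists of the path of right edges starting at the root, together with a left subtree, possibly empty, at each vertex of this path. Its right descents are the descents along the path and the right descents of the subtrees. Hence $b(u)=E(u\,b(u))$. Lagrange inversion for the series $u\,b(u)$ gives
\begin{align*}
b_n(z)&=\frac{n!}{n+1}[w^n]\,E(w)^{n+1}
=\frac{n!}{n+1}[w^n]\,(1-z)^{n+1}\sum_{k\geq0}\binom{n+k}{k}z^ke^{(n+k+1)(1-z)w}\\
&=(1-z)^{2n+1}\sum_{k\geq0}(n+k+1)^{n-1}\binom{n+k+1}{n+1}z^k,
\end{align*}
and \eqref{trees} follows from Corollary \ref{dim}.

By the same corollary the left side of \eqref{nara} is the hypergeometric series ${}_2F_1(n+1,n+2;2;z)$. Euler's transformation turns it into $(1-z)^{-2n-1}\,{}_2F_1(1-n,-n;2;z)$, which is the right side. Finally, both rings have dimension $2n$, so the multiplicities are the values of the numerators at $z=1$.
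\end{proof}

\begin{exa}
For $n=3$ the ideals $I_3^k$ have codimension $16,125,540,\ldots$, and the numerator in \eqref{trees} is $16+13z+z^2$. The ideals $\mm_3^k$ have codimension $1,10,50,\ldots$, and the numerator in \eqref{nara} is $1+3z+z^2$. So $A_3$ has nine generators, and their $45$ pairwise products satisfy five independent relations modulo $\mm_3^3$. This agrees with the presentation of $A_3$ in \cite{Do}.
\end{exa}

\section{Trivariate generating functions}\label{secgen}

In this section we keep track of the bidegree and of the power of the ideal at the same time. The result is a rational function for each $n$.

\begin{thm}\label{closed}
For all $n\geq1$ we have
$$
\sum_{j\geq0}z^j\,\FF(I_n^j/I_n^{j+1})=(1-q)(1-t)\sum_{\mu\vdash n+1}\frac{h_1^\perp\tilde H_\mu}{w_\mu}\prod_{c\in\mu,\ c\neq(0,0)}\frac{1-\chi_c}{1-z\chi_c}.
$$
\end{thm}

\begin{proof}
The resolutions used in \S\ref{seccurves} are bigraded and $S_n$-equivariant, and $\EE$ is the restriction to $M$ of $B'\eqdef B/\OO$. By the proofs of Lemma \ref{onM} and Proposition \ref{graded},
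$$
\FF(I_n^j/I_n^{j+1})=(1-q)(1-t)\sum_{i=0}^n(-1)^i\,h_1^\perp\FF\Big(H^0\big(\XX_{n+1},\Sym^jB'\otimes{\textstyle\bigwedge^i}B'\big)\Big).
$$
Here $(1-q)(1-t)$ comes from the Koszul complex of $x_0,y_0$, and $h_1^\perp$ is the restriction from $S_{n+1}$ to $S_n$. The bundle $\Sym^jB'\otimes\bigwedge^iB'$ is acyclic, and its class is an integer combination of Schur functors of $B$. By Theorem \ref{haiman}$(c)$ its sections have Frobenius series $\sum_\mu h_j[B_\mu-1]\,e_i[B_\mu-1]\,\tilde H_\mu/w_\mu$. We conclude by summing over $i$ and $j$.
\end{proof}

\subsection{Hilbert--Samuel series of the diagonal invariant algebra}

We now take invariants in Theorems \ref{main} and \ref{closed}. Since $\langle\tilde H_\mu,h_nh_1\rangle=B_\mu$, we obtain the following.

\begin{cor}\label{inv}
For all $n\geq1$ and $m\geq0$ we have
$$
\Hilb(A_n/\mm_n^{m+1})=\langle\nabla e_{n+m},h_mh_n\rangle
$$
and
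$$
\sum_{j\geq0}z^j\,\Hilb(\mm_n^j/\mm_n^{j+1})=(1-q)(1-t)\sum_{\mu\vdash n+1}\frac{B_\mu}{w_\mu}\prod_{c\in\mu,\ c\neq(0,0)}\frac{1-\chi_c}{1-z\chi_c}.
$$
In particular, for $m,n\geq1$ the algebras $A_n/\mm_n^{m+1}$ and $A_m/\mm_m^{n+1}$ have the same bigraded Hilbert series.
\end{cor}

Letting $m\to\infty$ in the first formula, or $z=1$ in the second, we get back the series of Garsia and Gessel,
$$
\Hilb(A_n)=\frac{\sum_{\sigma\in S_n}q^{\maj(\sigma)}t^{\maj(\sigma^{-1})}}{\prod_{i=1}^n(1-q^i)(1-t^i)},
$$
which is the case $r=1$ of the series studied in \cite[\S6]{BC}. By \cite{ADDHL}, the polynomial $\langle\nabla e_{n+m},h_mh_n\rangle$ is, up to a power of $qt$, the $q,t$-Narayana polynomial counting parallelogram polyominoes in a box of size $(m+1)\times(n+1)$. Similarly, if $D_n\subset R_n$ is the $A_n$-module of alternating polynomials, Theorem \ref{main} gives
$$
\Hilb(D_n/\mm_n^{m+1}D_n)=\langle\nabla e_{n+m},h_me_n\rangle,
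$$
which is the $q,t$-Schr\"oder polynomial of \cite{Hag}.

\section{Tangent cones}\label{seccone}

The numerator in \eqref{nara} is palindromic. In this section we explain this by the structure of the ring
$$
\gr A_n\eqdef\bigoplus_{j\geq0}\mm_n^j/\mm_n^{j+1},
$$
whose spectrum is the tangent cone of $\Sym^n(\CC^2)$ at the origin. As in \S\ref{seccurves} we let $\phi(x)=\phi_1x+\cdots+\phi_nx^n$, and we take further indeterminates $\psi_1,\ldots,\psi_n$.

\begin{thm}\label{cone}
The ring $\gr A_n$ is a Gorenstein domain of dimension $2n$ and multiplicity $C_n$, and its $h$-vector consists of the Narayana numbers $\frac1n\binom ni\binom n{i+1}$, $0\leq i<n$. It is isomorphic to the subalgebra of $\CC[\phi_1,\ldots,\phi_n,\psi_1,\ldots,\psi_n]$ generated by the polynomials
$$
\sum_{i=1}^n\psi_i\,[x^i]\,x^a\phi(x)^b,\qquad a,b\geq0,\quad 1\leq a+b\leq n.
$$
\end{thm}

The main point is the Gorenstein property. For it we replace $M$ by a smooth variety, and we begin by recalling the facts that we need.

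The \emph{nested Hilbert scheme} $H_{n,n+1}$ parametrizes the pairs $\xi\subset\xi'$ of lengths $n$ and $n+1$. We write $B_n$ and $B_{n+1}$ for its two tautological bundles, and $L$ for the kernel of $B_{n+1}\to B_n$. The fiber of the line bundle $L$ is supported at a point of the plane, called the \emph{residual point}. The scheme $H_{n,n+1}$ is smooth and irreducible of dimension $2n+2$, its canonical bundle is $L^{-1}$, and the pairs supported at the origin form a projective variety of dimension $n$ (see \cite{Ch,ES} and \cite[\S3]{H01}). The universal family $F\subset H_{n+1}\times\CC^2$ has rational singularities \cite{So}.

Sending a pair to $\xi'$ and its residual point gives a proper birational map $H_{n,n+1}\to F$. Remembering $\xi'$ and the point labelled $0$ gives a finite birational map $\XX_{n+1}/S_n\to F$, which is an isomorphism because $F$ is normal. By translation, all three varieties are products of $\CC^2$ with their fibers over the origin. Let $H'$ and $F'$ be the fibers of $H_{n,n+1}$ and of $F$. Then $H'$ is smooth of dimension $2n$, its canonical bundle is $L^{-1}$, and we have a map
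\begin{equation}\label{rho}
\rho:H'\longrightarrow F'=M/S_n\qquad\textrm{with}\qquad R\rho_*\OO_{H'}=\OO_{F'}.
\end{equation}
The bundle $\EE$ and the map $\tau$ are defined on $F'$ exactly as on $M$, and we pull them back to $H'$. Let $Y'\subset H'$ be the zero scheme of $\tau$. It is projective of dimension $n$, so $\tau$ is regular on $H'$.

\begin{lem}\label{nested}
The bundles $\Sym^j\EE$ are acyclic on $Y'$, and $\gr A_n\cong\bigoplus_jH^0(Y',\Sym^j\EE)$ as graded rings.
\end{lem}

\begin{proof}
By \eqref{rho} and the projection formula, the derived direct image of the Koszul complex of $\tau$ on $H'$ is the Koszul complex of $\tau$ on $F'$. The latter is also the $S_n$-invariant part of the direct image of the Koszul complex on $M$. Hence, if $Y''\subset F'$ is the zero scheme of $\tau$, the pullback maps
$$
H^i(Y',\Sym^j\EE)\longleftarrow H^i(Y'',\Sym^j\EE)\longrightarrow H^i(Y,\Sym^j\EE)^{S_n}
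$$
are isomorphisms. For $i=0$ they respect products. The result follows from Proposition \ref{graded}.
\end{proof}

Let $\pi:H'\to H_n$ send a pair to $\xi$, and let $\mathcal Q\eqdef B_n/\OO$, a bundle of rank $n-1$ on $H_n$. Since $\EE\cong B_{n+1}/\OO$, we have an exact sequence of bundles on $H'$
\begin{equation}\label{LEQ}
0\longrightarrow L\longrightarrow\EE\longrightarrow\pi^*\mathcal Q\longrightarrow0.
\end{equation}

\begin{lem}\label{vanish}
For every vector bundle $\mathcal G$ on $H_n$ and every $i\geq0$ we have $H^i(Y',L^{-1}\otimes\pi^*\mathcal G)=0$.
\end{lem}

\begin{proof}
The map $\pi$ is proper. It is an isomorphism over the open set $\Omega$ of the $\xi$ that do not contain the origin, and the complement of $\Omega$ has codimension two. The restriction of $\tau$ to $L$ is a section $s$ of $L^{-1}$. Over $\Omega$ the fiber of $L$ is spanned by the idempotent $\varepsilon\in\CC[\xi']$ of the origin. Its image in $\EE$ is $\varepsilon-1$, which has trace $-n$. So $s$ vanishes nowhere over $\Omega$.

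Since $\pi$ is a proper birational map of smooth varieties, we have $R\pi_*\OO_{H'}=\OO_{H_n}$ and $R\pi_*L^{-1}=R\pi_*\omega_{H'}=\omega_{H_n}$. The map between these two line bundles induced by $s$ is an isomorphism on $\Omega$, hence everywhere. If $D$ is the divisor of $s$, it follows that
$$
R\pi_*(L^{-1}|_D)=0.
$$
On $D$ the map $\tau$ factors through $\pi^*\mathcal Q$, by \eqref{LEQ}. The resulting map has zero scheme $Y'$, of codimension $n-1$ in the Cohen--Macaulay scheme $D$, so it is regular. Therefore $L^{-1}\otimes\pi^*\mathcal G|_{Y'}$ has a finite resolution by the sheaves $L^{-1}|_D\otimes\pi^*(\mathcal G\otimes\bigwedge^j\mathcal Q)$. By the projection formula these have no cohomology at all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
By Theorem \ref{curves} with $d=n$, the map $\gamma$ embeds $\gr A_n$ in the associated graded ring of $\bar A_n[\phi]$ with respect to the ideal $(p_1,\ldots,p_n)$. This is a polynomial ring in the $\phi_i$'s and the classes $\psi_i$ of the power sums $p_i=x_1^i+\cdots+x_n^i$, for $i\leq n$. For $i>n$ the power sum $p_i$ lies in $(p_1,\ldots,p_n)^2$, by degree. So the class of $p(x^ay^b)$ is sent to $\sum_{i\leq n}\psi_i[x^i]x^a\phi(x)^b$, which is zero if $a+b>n$. This proves the last statement, and shows that $\gr A_n$ is a domain. Its dimension, $h$-vector and multiplicity are given by \eqref{nara}.

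It remains to prove that $\gr A_n$ is Gorenstein. Let $\mathbb V$ be the relative spectrum of $\Sym\,\EE$ over $Y'$, a local complete intersection of dimension $2n$. The scheme $Y'$ is projective and $\EE$ is generated by its global sections. So by Lemma \ref{nested} we have a proper map
$$
g:\mathbb V\longrightarrow\Spec(\gr A_n)\qquad\textrm{with}\qquad Rg_*\OO_{\mathbb V}=\OO.
$$
By Grothendieck duality the dualizing complex of $\gr A_n$ is $Rg_*\omega_{\mathbb V}[2n]$.

The conormal bundle of $Y'$ in $H'$ is $\EE$, so $\omega_{Y'}=L^{-1}\otimes(\det\EE)^{-1}$. The relative canonical bundle of $\mathbb V$ over $Y'$ is $\det\EE$. Hence $\omega_{\mathbb V}$ is the pullback of $L^{-1}$, and
$$
H^i(\mathbb V,\omega_{\mathbb V})=\bigoplus_{j\geq0}H^i(Y',L^{-1}\otimes\Sym^j\EE).
$$
The inclusion in \eqref{LEQ} is a section $\theta$ of $L^{-1}\otimes\EE$. Multiplication by $\theta$ gives exact sequences
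$$
0\longrightarrow\Sym^{j-1}\EE\longrightarrow L^{-1}\otimes\Sym^j\EE\longrightarrow L^{-1}\otimes\pi^*\Sym^j\mathcal Q\longrightarrow0
$$
on $Y'$, where the first term is zero for $j=0$. By Lemma \ref{vanish} the last term has no cohomology. So multiplication by $\theta$ is an isomorphism of $\gr A_n$-modules $H^i(\mathbb V,\OO_{\mathbb V})\to H^i(\mathbb V,\omega_{\mathbb V})$ for every $i$. By Lemma \ref{nested}, the dualizing complex of $\gr A_n$ is then a free module of rank one placed in a single degree. This means that $\gr A_n$ is Gorenstein.
\end{proof}

Since $\gr A_n$ is a domain, the $\mm_n$-adic order is a valuation and all the ideals $\mm_n^k$ are integrally closed. Theorem \ref{cone} also describes every singular point of a symmetric product of a smooth surface.

\begin{cor}\label{surface}
Let $\Sigma$ be a smooth complex surface and let $P_1,\ldots,P_l$ be distinct points of $\Sigma$. The tangent cone of $\Sym^n\Sigma$ at the cycle $n_1P_1+\cdots+n_lP_l$ is reduced, irreducible and Gorenstein, and the multiplicity at this cycle is $C_{n_1}\cdots C_{n_l}$.
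\end{cor}

\begin{proof}
The completed local ring at this cycle is the completion of $A_{n_1}\otimes\cdots\otimes A_{n_l}$ at its homogeneous maximal ideal. Its associated graded ring is therefore $\gr A_{n_1}\otimes\cdots\otimes\gr A_{n_l}$.
\end{proof}

\begin{remark}
The same local description holds for the quotient of $\CC^{2n}$ by the diagonal action of $G(r,p,n)$, at any point for which no pair $(x_i,y_i)$ is zero. Indeed the stabilizer of such a point is conjugate to a Young subgroup of $S_n$. Our results do not cover the origin when $r>1$. There the natural analogue of the case $k=1$ already fails for the Weyl group $B_4$ \cite{H94}.
\end{remark}

\end{document}
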